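\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cvn}{\mathrm{cv}_N}
\newcommand{\Z}{\mathbb Z}
\def\epsilon{\varepsilon}
\def\phi{\varphi}

\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\title{Dehn twists and spectral rigidity of automorphic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subset of the free group $F_N$ is \emph{spectrally rigid} if the translation lengths of its elements separate the points of the unprojectivized Outer space $\cvn$. Carette, Francaviglia, Kapovich and Martino proved that for $N\ge 3$ the orbit of any nontrivial conjugacy class under any nontrivial normal subgroup of $\Out(F_N)$ is spectrally rigid. For $N=2$ they proved the same for infinite normal subgroups, with the powers of the commutator of a basis as the only exceptions.

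We give a short elementary proof of this theorem in all ranks. It uses neither fully irreducible automorphisms nor geodesic currents. Instead we conjugate one element of the normal subgroup by the powers of a Nielsen transformation and count letters.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A negatively curved metric on a closed surface can be recovered from its \emph{marked length spectrum}, the function that records the length of the closed geodesic in each free homotopy class~\cite{Cr,Otal}. The same principle holds for actions of free groups on trees. Let $N\ge 2$ and let $\cvn$ be the unprojectivized Outer space of Culler and Vogtmann~\cite{CV}. By a theorem of Culler and Morgan~\cite{CM}, a tree $T\in\cvn$ can be recovered from the translation lengths $\|w\|_T$, $w\in F_N$. One may then ask how many of these numbers are really needed. Say that $T,T'\in\cvn$ \emph{agree on} a subset $S\subseteq F_N$ if $\|w\|_T=\|w\|_{T'}$ for all $w\in S$, and call $S$ \emph{spectrally rigid} if no two distinct points of $\cvn$ agree on $S$.

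Finite sets are never spectrally rigid, by work of Smillie and Vogtmann~\cite{SV} and of Cohen, Lustig and Steiner~\cite{CLS}. Neither are the orbits of a single automorphism, as Ray showed~\cite{Ray1}. In the positive direction, Kapovich~\cite{Ka} obtained spectrally rigid sets from random walks, and Cantrell~\cite{Can} recently gave a sufficient condition in terms of density. Our subject is the main theorem of Carette, Francaviglia, Kapovich and Martino~\cite{CFKM,CFKM2}.

\begin{theor}\label{thm:A}
Let $H\le\Aut(F_N)$ be a subgroup whose image in $\Out(F_N)$ contains a normal subgroup $Q$ of $\Out(F_N)$, and let $1\ne g\in F_N$. Assume that either
\begin{enumerate}
\item $N\ge 3$ and $Q$ is nontrivial; or
\item $N=2$, $Q$ is infinite, and $g\in F_2=F(a,b)$ is not conjugate to a power of $[a,b]$.
\end{enumerate}
Then $Hg$ is spectrally rigid.
\end{theor}

The argument of \cite{CFKM} has two steps. The first shows that the set of \emph{primitive} elements, that is, of members of free bases, is spectrally rigid. The second recovers the length of each primitive element as a limit of rescaled lengths of elements of $Hg$. The second step is the deep one. It begins by finding a fully irreducible element in $Q$, using the subgroup alternative of Handel and Mosher~\cite{HM} and, in the corrigendum~\cite{CFKM2}, the geometry of the free factor complex. It continues with Martin's results on the dynamics of fully irreducible elements on geodesic currents~\cite{Ma}, and with results of Kapovich and Lustig, among them those on the minimal set and the intersection form~\cite{KL1,KL2}. Later work shortens this route. Horbez~\cite{Hor} reproved the Handel--Mosher alternative for arbitrary subgroups, using the Gromov boundary of the free factor complex. Uyanik~\cite{Uy} showed that for $N\ge3$ the fully irreducible element can be chosen atoroidal, which removes one case. These improvements still rest on the theory of fully irreducible automorphisms.

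We keep the two steps of \cite{CFKM}, but carry out the second by a computation with cyclic words. Let $a,b$ be distinct members of a free basis and let $\tau$ be the Nielsen transformation $b\mapsto ba$. No power of $\tau$ need lie in $H$. However, if $\phi$ represents an element of $Q$, then each of the elements
\[
w_n=\tau^n\phi\,\tau^{-n}(g)
\]
is conjugate into $Hg$. For suitable $\tau$ and $\phi$, the map $\tau^{-n}$ inserts on the order of $n$ letters $a^{\pm1}$ into $g$, the map $\phi$ turns each of them into a copy of $\phi(a)^{\pm1}$, and $\tau^n$ inserts on the order of $n$ letters $a^{\pm 1}$ into each copy. So the length of $w_n$ is quadratic in $n$, while the number of letters other than $a^{\pm1}$ is only linear. It follows that the length of $w_n$ in any tree $T\in\cvn$, divided by its cyclic word length, tends to $\|a\|_T$. This is Proposition~\ref{prop:key}.

Several ingredients have earlier sources. The closest is the paper~\cite{KL1} of Kapovich and Lustig, who use the iterates $\tau^n$, and the convexity of length along them, to identify the minimal set of the whole group $\Out(F_N)$ in the space of projectivized currents. Lemmas~\ref{lem:est}, \ref{lem:twist} and~\ref{lem:fixed} are counterparts, for cyclic words, of steps in their argument. Combining an element of a normal subgroup with Dehn twists is a familiar device for mapping class groups; see for example~\cite{MW}. What we add is the quadratic growth argument, which lets the twist method reach every normal subgroup. For the first step we claim no novelty. It follows from a theorem of White, of which we include a short proof in Section~\ref{sect:prim}. Thus the only results used without proof are the classical facts listed in Section~\ref{sect:prelim}.

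\section{Preliminaries}\label{sect:prelim}

\subsection{Graphs and words}

The reverse of an oriented edge or an edge-path $p$ is written $p^{-1}$. A \emph{circuit} is a nonempty closed edge-path, considered up to cyclic permutation. If $X$ is a free basis of $F_N$, the elements of $X^{\pm1}$ are called \emph{letters}. Each conjugacy class in $F_N$ is represented by a cyclically reduced word, unique up to cyclic permutation.

In rank two we use the following facts, due to Nielsen~\cite{Ni}.

\begin{prop}\label{prop:nielsen}
The natural map $\Out(F_2)\to GL(2,\Z)$ is an isomorphism. The commutators of any two free bases of $F_2$ are conjugate up to inversion.
\end{prop}

\subsection{Outer space}

A point of $\cvn$ is an $\mathbb R$-tree $T$ with a free, discrete, minimal isometric action of $F_N$, up to equivariant isometry. Such a tree is the universal cover of the finite metric graph $T/F_N$; in particular, its closed balls are compact. Every $w\ne1$ translates a unique line $A_w\subseteq T$, its \emph{axis}, by a distance $\|w\|_T>0$, and
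\begin{equation}\label{eq:axis}
d(p,w^jp)=j\|w\|_T+2d(p,A_w)\qquad (p\in T,\ j\ge1).
\end{equation}
The axes of two non-commuting elements have bounded, possibly empty, intersection. The function $\|\cdot\|_T$ is invariant under conjugation and inversion.

For $\psi\in\Aut(F_N)$, precomposing the action with $\psi$ gives a tree $T\psi\in\cvn$ with $\|w\|_{T\psi}=\|\psi(w)\|_T$. The Cayley tree $T_X$ of a free basis $X$, with edges of length one, is a point of $\cvn$. Its length function is the cyclically reduced length over $X$.

\begin{prop}[{\cite[Theorem 3.7]{CM}}]\label{prop:CM}
Two points of $\cvn$ that agree on all of $F_N$ are equal.
\end{prop}

\section{Optimal maps and primitive elements}\label{sect:prim}

The next statement is a form of White's theorem, whose proof was published by Francaviglia and Martino~\cite{FM}. We follow the optimal map argument of \cite{FM,AK,Be}. At the end we simply take a shortest legal circuit, since we do not need to know its shape.

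\begin{prop}\label{prop:white}
For any $T,T'\in\cvn$, the ratio $\|w\|_{T'}/\|w\|_T$, $w\ne1$, attains its supremum at a primitive element.
\end{prop}

\begin{proof}
Subdivide $\Gamma=T/F_N$ so that no edge is a loop. Consider the equivariant maps $f\colon T\to T'$ that send each edge at constant speed onto a possibly degenerate segment. Such a map amounts to an arbitrary choice of images for representatives $v_1,\dots,v_m$ of the vertex orbits. Its maximal speed $L(f)$ is a continuous function on $(T')^m$. We have $d(f(v_i),xf(v_i))\le L(f)\,d(v_i,xv_i)$ for all $x\in F_N$. So, by \eqref{eq:axis}, a bound on $L(f)$ keeps $f(v_i)$ within bounded distance of the axes of two basis elements, and hence in a compact set. Therefore $L(f)$ attains a minimum $L$, and $L>0$ because $F_N$ fixes no point of $T'$. Clearly $\|w\|_{T'}\le L\|w\|_T$ for all $w$.

Choose a minimizing $f$ for which as few edges of $\Gamma$ as possible have speed $L$, and call these edges \emph{tight}. A path or circuit of tight edges is \emph{legal} if $f$ is locally injective along its lifts to $T$, where a circuit lifts to a bi-infinite path. Legality is a condition on pairs of consecutive edges. It is preserved by reversal, and it excludes backtracking.

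Every oriented tight edge $e$ extends to a legal path $ee'$. Otherwise, let $v$ be the terminal vertex of a lift of $e$. The images of all tight edges issuing from $v$ then leave $f(v)$ in the same direction. Push $f(v)$ slightly in that direction, equivariantly, keeping the images of the other vertex orbits fixed. Since $\Gamma$ has no loop edges, this slows down every tight edge at $v$, and a small push keeps the speed of every non-tight edge below $L$. This contradicts the choice of $f$.

So there is an infinite legal path. It repeats an oriented edge, and so there is a legal circuit. Let $\gamma$ be a legal circuit with the fewest edges, and let $w\in F_N$ represent it. The map $f$ is an $L$-homothety from the axis of $w$ in $T$ onto a $w$-invariant line in $T'$. Hence $\|w\|_{T'}=L\|w\|_T$.

We claim that $\gamma$ crosses some unoriented edge exactly once. No oriented edge occurs twice in $\gamma$, for if $\gamma=epeq$ then $ep$ is a shorter legal circuit. Thus, if the claim fails, each edge of $\gamma$ occurs once in each direction. Write $\gamma=e\,p\,e^{-1}q$, choosing $e$ so that $p$ is as short as possible. The path $p$ is nonempty; let $e_1$ be its first edge. By the choice of $e$, the edge $e_1^{-1}$ does not occur in $p$, so $q=q_1e_1^{-1}q_2$. The path $ee_1$ is legal, and so is $e_1q_1^{-1}e$, the reverse of the subpath $e^{-1}q_1e_1^{-1}$ of $\gamma$. Therefore $ee_1q_1^{-1}$ is a legal circuit shorter than $\gamma$. This proves the claim.

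Now write $\gamma=ep$, where $p$ lies in the graph $\Gamma_0$ obtained by deleting the interior of $e$. Then $\Gamma_0$ is connected and $\pi_1(\Gamma)=\pi_1(\Gamma_0)*\langle\gamma\rangle$. So $w$ is primitive.
\end{proof}

\begin{thm}[\cite{CFKM}]\label{thm:prim}
Two points of $\cvn$ that agree on all primitive elements are equal.
\end{thm}

\begin{proof}
Call them $T,T'$. Proposition~\ref{prop:white} gives $\|\cdot\|_{T'}\le\|\cdot\|_T$, and by symmetry the opposite inequality. Apply Proposition~\ref{prop:CM}.
\end{proof}

\section{Dehn twists}\label{sect:twists}

\subsection{Words dominated by one letter}

\begin{notation}
Fix a free basis $X$ of $F_N$ and an element $a\in X$. For $w\in F_N$, let $|w|=\|w\|_{T_X}$ be the number of letters in the cyclically reduced form of $w$, and let $\nu(w)$ be the number of these letters that differ from $a^{\pm1}$. Thus $\nu(w)=0$ exactly when $w$ is conjugate to a power of $a$. If $\nu(w)=r>0$, then $w$ is conjugate to a cyclically reduced word
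\begin{equation}\label{eq:form}
y_1a^{k_1}y_2a^{k_2}\cdots y_ra^{k_r},\qquad y_i\in X^{\pm1}\setminus\{a^{\pm1}\},\quad k_i\in\Z.
\end{equation}
Indices are read modulo $r$. A word of this form is cyclically reduced if and only if $k_i\neq0$ whenever $y_{i+1}=y_i^{-1}$.
\end{notation}

\begin{lem}\label{lem:est}
For every $T\in\cvn$ there is a constant $C$ such that
\[
\bigl|\,\|w\|_T-|w|\cdot\|a\|_T\,\bigr|\le C\,\nu(w)\qquad\text{for all }w\in F_N.
\]
\end{lem}

\begin{proof}
Choose $p$ on the axis of $a$ in $T$. Put $\rho(u)=d(p,up)$ and $M=\max_{x\in X}\rho(x)$, and note that $\rho(a^k)=|k|\,\|a\|_T$.

We first recall the proof of Cooper's bounded cancellation lemma~\cite{Co}. Extend $u\mapsto up$ linearly over edges to an $M$-Lipschitz map $f\colon T_X\to T$. If two points of $T_X$ have the same image, then vertices $u,v$ nearest to them satisfy $\rho(u^{-1}v)\le M$, which leaves finitely many possibilities for $u^{-1}v$. So the fibers of $f$ have diameter at most some constant $D$. Let $uv$ be a product of reduced words without cancellation, and let $m$ be the center of the tripod spanned by $p,up,uvp$. Both $f([1,u])$ and $f([u,uv])$ contain $m$. Hence $u$ lies between two points of $f^{-1}(m)$, and
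\begin{equation}\label{eq:bcc}
0\le\rho(u)+\rho(v)-\rho(uv)=2d(up,m)\le 2MD.
\end{equation}

The lemma is clear if $\nu(w)=0$, so let $w$ be the word \eqref{eq:form}. For $j\ge 1$ the word $w^j$ is a product without cancellation of $jr$ letters $y_i$ and $jr$ powers of $a$. Repeated use of \eqref{eq:bcc} gives
\[
\bigl|\,\rho(w^j)-j(|w|-r)\|a\|_T\,\bigr|\le jr(M+4MD).
\]
Divide by $j$ and let $j\to\infty$. By \eqref{eq:axis}, the lemma holds with $C=\|a\|_T+M+4MD$.
\end{proof}

\subsection{The effect of a twist on a cyclic word}

\begin{defn}[Twists]
Let $a$ be primitive. A \emph{twist along $a$} is an automorphism $\tau$ for which there are a free basis $X\ni a$ and an element $b\in X\setminus\{a\}$ such that $\tau(b)=ba$ and $\tau$ fixes the other elements of $X$. We say that $\tau$ \emph{moves} $w\in F_N$ if $\tau(w)$ is not conjugate to $w$.
\end{defn}

These are the simple Dehn twists of \cite{KL1}. When a twist is given, $|\cdot|$ and $\nu$ refer to its basis $X$ and to $a$.

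\begin{lem}\label{lem:twist}
Let $\tau\colon b\mapsto ba$ be a twist along $a$ and let $w\in F_N$.
\begin{enumerate}
\item The function $n\mapsto\nu(\tau^n(w))$ is constant, and $n\mapsto|\tau^n(w)|$ is convex on $\Z$.
\item If $\tau$ moves $w$, then $|\tau^n(w)|=c|n|+O(1)$ for some $c>0$.
\item If, in the form \eqref{eq:form} of $w$, there is an $i$ with $y_i=b$ and $y_{i+1}\ne b^{-1}$, then $\tau$ moves $w$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\nu(w)>0$ and that $w$ is the word \eqref{eq:form}. Put
\[
\epsilon_i=\mathbf 1_{\{y_i=b\}}-\mathbf 1_{\{y_{i+1}=b^{-1}\}}.
\]
Since $\tau^n(b)=ba^n$ and $\tau^n(b^{-1})=a^{-n}b^{-1}$, the element $\tau^n(w)$ is conjugate to
\[
y_1a^{k_1+n\epsilon_1}\cdots y_ra^{k_r+n\epsilon_r}.
\]
This word is cyclically reduced, because $y_{i+1}=y_i^{-1}$ forces $\epsilon_i=0$. Therefore
\[
\nu(\tau^n(w))=r,\qquad |\tau^n(w)|=r+\sum_{i=1}^r|k_i+n\epsilon_i|.
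\]
In particular, $\tau$ moves $w$ if and only if some $\epsilon_i$ is nonzero. All three assertions follow, with $c=\sum|\epsilon_i|$.
\end{proof}

\begin{lem}\label{lem:fixed}
Let $a$ be primitive. Suppose that $w$ is not conjugate to a power of $a$ and that no twist along $a$ moves $w$. Then $N=2$, and for every free basis $\{a,b\}$ the element $w$ is conjugate to a word
\begin{equation}\label{eq:alt}
\prod_{j=1}^s b\,a^{l_j}\,b^{-1}a^{m_j},\qquad s\ge1,\quad l_j,m_j\ne0.
\end{equation}
\end{lem}

\begin{proof}
Take any free basis $X\ni a$ and write $w$ in the form \eqref{eq:form}. For each $i$, the map $y_i\mapsto y_ia$ defines a twist along $a$, after inverting one element of $X$ if necessary. By Lemma~\ref{lem:twist}(3), we have $y_{i+1}=y_i^{-1}$ for all $i$. Hence $w$ is conjugate to a word \eqref{eq:alt} for some $b\in X\setminus\{a\}$.

If $N\ge3$, pick $c\in X\setminus\{a,b\}$ and form a new basis by replacing $b$ with $z=bc^{-1}$. In this basis the cyclically reduced form of $w$ is $\prod_j zc\,a^{l_j}c^{-1}z^{-1}a^{m_j}$. Here $y_1=z$ and $y_2=c$, which contradicts the first paragraph applied to the new basis.
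\end{proof}

\subsection{Conjugating by powers of a twist}

The following is the main step of the proof.

\begin{prop}\label{prop:key}
Let $\tau$ be a twist along $a$ that moves $g\in F_N$, and let $\phi\in\Aut(F_N)$ satisfy $|\tau\phi(a)|>|\phi(a)|$. Put $w_n=\tau^n\phi\,\tau^{-n}(g)$. Then
\[
\lim_{n\to\infty}\frac{\|w_n\|_T}{|w_n|}=\|a\|_T\qquad\text{for every }T\in\cvn.
\]
\end{prop}

\begin{proof}
For $n\ge1$ put $u_n=\tau^{-n}(g)$ and $v_n=\phi(u_n)$, so that $w_n=\tau^n(v_n)$. By Lemma~\ref{lem:twist}, $\nu(u_n)$ is constant and $|u_n|=cn+O(1)$ with $c>0$. Apply Lemma~\ref{lem:est} to $u_n$ in the two fixed trees $T_X\phi$ and $T_X(\tau\phi)$. This gives
\[
|v_n|=cn\,|\phi(a)|+O(1),\qquad |\tau(v_n)|=cn\,|\tau\phi(a)|+O(1).
\]
Hence $|\tau(v_n)|-|v_n|\ge cn-O(1)$. Now Lemma~\ref{lem:twist}(1), applied to $v_n$, yields
\[
|w_n|\ge |v_n|+n\bigl(|\tau(v_n)|-|v_n|\bigr)\ge cn^2-O(n)
\]
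and
\[
\nu(w_n)=\nu(v_n)\le|v_n|=O(n).
\]
So $\nu(w_n)/|w_n|\to0$, and Lemma~\ref{lem:est} for the tree $T$ finishes the proof.
\end{proof}

\section{Rigidity of the orbits of normal subgroups}

\begin{conv}
In this section $H$, $Q$ and $g$ are as in Theorem~\ref{thm:A}, and $K$ is the full preimage of $Q$ in $\Aut(F_N)$. Then $K$ is normal in $\Aut(F_N)$. Every element of $Kg$ is conjugate to an element of $Hg$, so two trees that agree on $Hg$ also agree on $Kg$.
\end{conv}

\subsection{Finding the automorphism $\phi$}

\begin{lem}\label{lem:phi}
For every twist $\tau$ along a primitive element $a$ there is $\phi\in K$ with $|\tau\phi(a)|>|\phi(a)|$.
\end{lem}

\begin{proof}
It is enough to find $\psi\in K$ such that $\tau$ moves $\psi(a)$. Indeed, Lemma~\ref{lem:twist}(2) then gives a $j$ with $|\tau^{j+1}\psi(a)|>|\tau^j\psi(a)|$, and since $\tau(a)=a$ we can take $\phi=\tau^j\psi\tau^{-j}$.

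Suppose that $\tau$ moves no element of $Ka$. As $\Aut(F_N)$ acts transitively on ordered free bases, any twist along any primitive element $x$ has the form $\theta\tau\theta^{-1}$ with $\theta(a)=x$. By normality $Kx=\theta(Ka)$, so this twist moves no element of $Kx$.

Fix $\psi\in K$ and a free basis $X=\{x_1,\dots,x_N\}$. By Lemma~\ref{lem:fixed}, for every primitive $x$, either $\psi(x)$ is conjugate to a power of $x$, or $N=2$ and $\psi(x)$ is a product of conjugates of powers of $x$. In both cases the image of $x$ in the abelianization $\Z^N$ is an eigenvector of $\psi$. Taking $x=x_i$ and $x=x_ix_j$ with $i\ne j$, we see that $\psi$ acts on $\Z^N$ as $\pm I$. If $N=2$, Proposition~\ref{prop:nielsen} now shows that $Q$ has at most two elements, contrary to hypothesis.

Let $N\ge3$. Then $\psi(x)$ is conjugate to $x^{\pm1}$ for every primitive $x$, so $T_X\psi=T_X$ by Theorem~\ref{thm:prim}. This means that some isometry $h$ of $T_X$ satisfies $h(wp)=\psi(w)h(p)$ for all $w\in F_N$ and $p\in T_X$. The vertices $u=h(1)$ and $h(x_i)=\psi(x_i)u$ are adjacent, so $u^{-1}\psi(x_i)u$ is a letter for each $i$. Since $\psi$ acts on $\Z^N$ as $\pm I$, up to an inner automorphism it either fixes every $x_i$ or inverts every $x_i$. The second case is impossible: $x_1x_2x_3$ is primitive, and $x_1^{-1}x_2^{-1}x_3^{-1}$ is not conjugate to $(x_1x_2x_3)^{\pm1}$. So every $\psi\in K$ is inner and $Q$ is trivial, again contrary to hypothesis.
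\end{proof}

\begin{cor}\label{cor:step}
Let $w\ne1$ and let $T,T'\in\cvn$ agree on $Kw$. Let $a$ be primitive, and suppose that $w$ is conjugate to a power of $a$ or is moved by some twist along $a$. Then $T$ and $T'$ agree on $Ka$.
\end{cor}

\begin{proof}
The first case is immediate, since $\|u^k\|_T=|k|\,\|u\|_T$. In the second case let $\tau$ be the twist and take $\phi$ from Lemma~\ref{lem:phi}. By normality, $w_n=\tau^n\phi\tau^{-n}(w)$ lies in $Kw$. For every $\kappa\in K$, Proposition~\ref{prop:key}, applied to $T\kappa$ and to $T'\kappa$, gives
\[
\|\kappa(a)\|_T=\lim_{n\to\infty}\frac{\|\kappa(w_n)\|_T}{|w_n|}
=\lim_{n\to\infty}\frac{\|\kappa(w_n)\|_{T'}}{|w_n|}=\|\kappa(a)\|_{T'}.\qedhere
\]
\end{proof}

\subsection{The case $N\ge3$}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
Let $T,T'$ agree on $Hg$, hence on $Kg$, and let $a$ be any primitive element. By Lemma~\ref{lem:fixed}, $g$ is conjugate to a power of $a$ or is moved by a twist along $a$. By Corollary~\ref{cor:step}, $\|a\|_T=\|a\|_{T'}$. Theorem~\ref{thm:prim} gives $T=T'$.
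\end{proof}

\subsection{The case $N=2$}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
Let $T,T'$ agree on $Hg$, hence on $Kg$. Let $a$ now denote an arbitrary primitive element, and extend it to a free basis $\{a,b\}$. By Proposition~\ref{prop:nielsen}, the hypothesis on $g$ holds for this basis too.

Suppose that Corollary~\ref{cor:step}, with $w=g$, applies to neither $a$ nor $b$. By Lemma~\ref{lem:fixed}, $g$ is conjugate to a word \eqref{eq:alt}. By the same lemma with $a$ and $b$ interchanged, the letters $a$ and $a^{-1}$ alternate around this cyclic word. So the word is $(bab^{-1}a^{-1})^s$ or $(ba^{-1}b^{-1}a)^s$. Both are conjugate to powers of $[a,b]$, a contradiction.

Therefore $T$ and $T'$ agree on $Ka$ or on $Kb$. In the latter case they also agree on $Ka$, by Corollary~\ref{cor:step} with $w=b$, because the twist $b\mapsto ba$ moves $b$. Thus $\|a\|_T=\|a\|_{T'}$ for every primitive $a$, and Theorem~\ref{thm:prim} gives $T=T'$.
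\end{proof}

\begin{rem}
Corollary~\ref{cor:step} remains true, with the same proof, if agreement on a set is replaced by the inequality $\|\cdot\|_{T'}\le\lambda\|\cdot\|_T$ on that set. So such an inequality passes from $Hg$ to the primitive elements, and then to all of $F_N$ by Proposition~\ref{prop:white}. Under the hypotheses of Theorem~\ref{thm:A} we therefore have
\[
\sup_{w\in Hg}\frac{\|w\|_{T'}}{\|w\|_T}=\sup_{w\ne1}\frac{\|w\|_{T'}}{\|w\|_T}\qquad\text{for all }T,T'\in\cvn.
\]
\end{rem}

\section{An open problem}

By Lemma~\ref{lem:est} and Theorem~\ref{thm:prim}, a set $S$ of nontrivial elements is spectrally rigid provided that
\[
\inf_{w\in S}\frac{\nu(w)}{|w|}=0\quad\text{for every free basis $X$ and every $a\in X$.}\tag{$*$}
\]
For $N\ge3$, this is the condition that we verified for $Hg$. A weaker condition is necessary: for all $X$ and $a\in X$, the cyclically reduced forms of the elements of a spectrally rigid set must contain arbitrarily high powers of $a$ (see \cite[Section~2]{Ray2}, which builds on \cite{CLS,SV,Ray1}). We do not know the answer to the following question, which is a variant for orbits of a problem in \cite[Section~6]{CFKM} about sets of primitive elements.

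\begin{prob}
Let $N\ge3$, let $H\le\Aut(F_N)$ be any subgroup and let $g\ne1$. If $Hg$ is spectrally rigid, must it satisfy $(*)$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{AK} Y. Algom-Kfir, \emph{Strongly contracting geodesics in Outer Space}, Geom. Topol. \textbf{15} (2011), 2181--2233.

\bibitem{Be} M. Bestvina, \emph{A Bers-like proof of the existence of train tracks for free group automorphisms}, Fund. Math. \textbf{214} (2011), 1--12.

\bibitem{Can} S. Cantrell, \emph{Quantitative spectral rigidity for negatively curved manifolds and Outer Space}, arXiv:2611.00285.

\bibitem{CFKM} M. Carette, S. Francaviglia, I. Kapovich and A. Martino, \emph{Spectral rigidity of automorphic orbits in free groups}, Algebr. Geom. Topol. \textbf{12} (2012), 1457--1486; arXiv:1106.0688.

\bibitem{CFKM2} M. Carette, S. Francaviglia, I. Kapovich and A. Martino, \emph{Corrigendum: ``Spectral rigidity of automorphic orbits in free groups''}, Algebr. Geom. Topol. \textbf{14} (2014), 3081--3088.

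\bibitem{CLS} M. Cohen, M. Lustig and M. Steiner, \emph{$\mathbb R$-tree actions are not determined by the translation lengths of finitely many elements}, in: Arboreal group theory, MSRI Publ. \textbf{19}, Springer, 1991, 183--187.

\bibitem{Co} D. Cooper, \emph{Automorphisms of free groups have finitely generated fixed point sets}, J. Algebra \textbf{111} (1987), 453--456.

\bibitem{Cr} C. Croke, \emph{Rigidity for surfaces of nonpositive curvature}, Comment. Math. Helv. \textbf{65} (1990), 150--169.

\bibitem{CM} M. Culler and J. Morgan, \emph{Group actions on $\mathbb R$-trees}, Proc. London Math. Soc. (3) \textbf{55} (1987), 571--604.

\bibitem{CV} M. Culler and K. Vogtmann, \emph{Moduli of graphs and automorphisms of free groups}, Invent. Math. \textbf{84} (1986), 91--119.

\bibitem{FM} S. Francaviglia and A. Martino, \emph{Metric properties of Outer Space}, Publ. Mat. \textbf{55} (2011), 433--473.

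\bibitem{HM} M. Handel and L. Mosher, \emph{Subgroup classification in $\Out(F_n)$}, arXiv:0908.1255.

\bibitem{Hor} C. Horbez, \emph{A short proof of Handel and Mosher's alternative for subgroups of $\Out(F_N)$}, Groups Geom. Dyn. \textbf{10} (2016), 709--721.

\bibitem{Ka} I. Kapovich, \emph{Random length-spectrum rigidity for free groups}, Proc. Amer. Math. Soc. \textbf{140} (2012), 1549--1560.

\bibitem{KL1} I. Kapovich and M. Lustig, \emph{The actions of $\Out(F_k)$ on the boundary of Outer space and on the space of currents: minimal sets and equivariant incompatibility}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 827--847.

\bibitem{KL2} I. Kapovich and M. Lustig, \emph{Geometric intersection number and analogues of the curve complex for free groups}, Geom. Topol. \textbf{13} (2009), 1805--1833.

\bibitem{MW} J. March\'e and M. Wolff, \emph{Transitivity of normal subgroups of the mapping class groups on character varieties}, Groups Geom. Dyn. \textbf{19} (2025), 187--193.

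\bibitem{Ma} R. Martin, \emph{Non-uniquely ergodic foliations of thin type, measured currents and automorphisms of free groups}, PhD thesis, UCLA, 1995.

\bibitem{Ni} J. Nielsen, \emph{Die Isomorphismen der allgemeinen, unendlichen Gruppe mit zwei Erzeugenden}, Math. Ann. \textbf{78} (1917), 385--397.

\bibitem{Otal} J.-P. Otal, \emph{Le spectre marqu\'e des longueurs des surfaces \`a courbure n\'egative}, Ann. of Math. (2) \textbf{131} (1990), 151--162.

\bibitem{Ray1} B. Ray, \emph{Non-rigidity of cyclic automorphic orbits in free groups}, arXiv:1108.1364.

\bibitem{Ray2} B. Ray, \emph{Spectral rigidity and subgroups of free groups}, arXiv:1401.1862.

\bibitem{SV} J. Smillie and K. Vogtmann, \emph{Length functions and outer space}, Michigan Math. J. \textbf{39} (1992), 485--493.

\bibitem{Uy} C. Uyanik, \emph{Generalized north-south dynamics on the space of geodesic currents}, arXiv:1311.1470.

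\end{thebibliography}

\end{document}
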